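\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hilb}{\mathbf{Hilb}^{n}_{p(t)}}
\newcommand{\Gr}{\mathbf{Gr}}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A short proof of the degree bound for the equations of the Hilbert scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brachat, Lella, Mourrain and Roggero proved that the Hilbert scheme $\Hilb$, embedded in a Grassmannian in the degree given by the Gotzmann number, is defined as a scheme by equations of degree at most $\deg p(t)+2$ in the Pl\"ucker coordinates. We give a short proof, valid in every characteristic. The equations are the entries of a product of $\deg p(t)+2$ matrices of linear forms.
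\end{abstract}

\maketitle

\section*{Introduction}

Grothendieck's Hilbert scheme $\Hilb$ \cite{Grothendieck} classifies the flat families of subschemes of $\PP^n$ with Hilbert polynomial $p(t)$. Let $d$ be the degree of $p(t)$ and $r$ its Gotzmann number. A subscheme with this Hilbert polynomial is determined by the forms of degree $r$ in its ideal, and in this way $\Hilb$ becomes a closed subscheme of a Grassmannian \cite{Gotzmann}. One would like to define it, with its scheme structure, by equations of small degree in the Pl\"ucker coordinates.

Iarrobino and Kleiman (1999) \cite{IK} gave determinantal equations of degree $\binom{n+r+1}{n}-p(r+1)+1$. Haiman and Sturmfels (2004) \cite{HS} showed that the equations of degree $n+1$ proposed by Bayer (1982) \cite{Bayer} suffice, and for $d=0$ Alonso, Brachat and Mourrain (2009) \cite{ABM} found quadrics. The theorem we reprove states that \emph{equations of degree at most $d+2$ suffice for every $p(t)$}. It is proved in characteristic $0$ in Lella's thesis (2012) \cite[Theorem 5.4]{Lella}, as joint work with Brachat, Mourrain and Roggero; see \cite[Theorem 6.5]{BLMR} for the published version and \cite{ABRS} for an extension of the method to Quot schemes. Later Evain and Roggero (2016) \cite{ER} obtained linear and quadratic equations for the embeddings in degrees larger than $r$. They also showed that quadrics do not always suffice in degree $r$, so their result does not cover this embedding.

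\medskip

On the affine chart attached to a Borel-fixed ideal, the bound $d+2$ follows from a polynomial reduction in which the index of a variable drops at each step \cite[Section 4.6.1]{Lella}, \cite{BLR}. The difficulty lies in passing to global equations. Such a chart can miss whole components of $\Hilb$, and there is no evident reason why a homogenized local equation should vanish on them. The global equations of \cite{Lella,BLMR} are built by another method, from generators of the exterior powers of a subspace that are linear in its Pl\"ucker coordinates. They are then verified by means of generic initial ideals and the combinatorics of Borel-fixed ideals.

We avoid this second construction by using charts that are not attached to monomials. After recalling two classical theorems in Section \ref{sec:background}, we introduce in Section \ref{sec:charts} a family of charts so large that \emph{every finite subset of the Grassmannian lies in one of them}. In Section \ref{sec:local} we see that the reduction still works on these charts, where it is a triangular elimination of generators in a presentation of a module. In Section \ref{sec:global} we take charts containing all the associated points of $\Hilb$. For these charts homogenization is legitimate, and the theorem follows. No term orders, Borel-fixed ideals or determinantal rank conditions occur, and the scheme structure needs no separate argument. In Section \ref{sec:higher}, which is not used in the proof, we recover the degree bound of Evain and Roggero in the same way.

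\medskip

The descent on the index in Section \ref{sec:local} is adapted from the local argument of \cite{Lella,BLR}. Green's theorem was applied to the equations of the Hilbert scheme in \cite{ER}, and commutation relations are central to \cite{ABM,ER}. The count \eqref{eq:count} is analogous to the one in Cartan's test for involutivity. Our contribution is the family of charts, together with the observation that it makes the local argument global.

\section{The Hilbert scheme inside the Grassmannian}\label{sec:background}

Let $\K$ be an algebraically closed field of any characteristic and let $S=\K[x_0,\ldots,x_n]$. All $\K$-algebras are finitely generated, and unadorned tensor products are over $\K$. We fix the Hilbert polynomial $p(t)$ of a non-empty subscheme of $\PP^n$ and write its Gotzmann representation
\[
p(t)=\sum_{k=1}^{r}\binom{t+d_k-k+1}{d_k},\qquad d=d_1\geq d_2\geq\cdots\geq d_r\geq 0 .
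\]
The number $r$ of summands is the Gotzmann number. For $s\geq r$, let $\Gr_s$ be the Grassmannian whose points with values in a $\K$-algebra $A$ are the submodules $W\subset A\otimes S_s$ with locally free quotient of rank $p(s)$. As in \cite{Lella}, we start from the following description of the Hilbert scheme.

\begin{theorem}[\textbf{Gotzmann} {\cite{Gotzmann}, \cite[C.17, C.28--C.30]{IK}}]\label{th:Gotzmann}
For $s\geq r$, the map $X\mapsto I(X)_s=H^0(\mathcal{I}_X(s))$ is a closed embedding $\Hilb\hookrightarrow\Gr_s$. For $W\in\Gr_s(A)$ the following are equivalent:
\begin{enumerate}[(i)]
\item $W=I(X)_s$ for some $X\in\Hilb(A)$;
\item $(A\otimes S_{s+1})/S_1W$ is locally free of rank $p(s+1)$;
\item $S_1W\subset W^+$ for some $W^+\in\Gr_{s+1}(A)$.
\end{enumerate}
In this case $W^+=I(X)_{s+1}$.
\end{theorem}

Condition (iii) is needed only in Section \ref{sec:higher}. The other classical result we use is an inequality for Hilbert functions. We set $\binom{m}{k}=0$ for $m<k$.

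\begin{theorem}[\textbf{Green's Hyperplane Restriction Theorem} {\cite{Green}, \cite[4.2.11--4.2.12]{BH}}]\label{th:Green}
Let $J\subset S$ be a homogeneous ideal, and let $s\geq u\geq 1$ and $m_s>\cdots>m_u\geq u$ be integers. If $\dim (S/J)_s\leq\sum_{k=u}^s\binom{m_k}{k}$, then for all $\ell$ in a dense open subset of $S_1$
\[
\dim \big(S/(J,\ell)\big)_s\leq\sum_{k=u}^s\binom{m_k-1}{k}.
\]
\end{theorem}

Put $P=p(s)$. The Pl\"ucker embedding of $\Gr_s$ sends $W$ to the rank one quotient $\wedge^{P}(S_s/W)$ of $\wedge^{P}S_s$. Thus $f_1\wedge\cdots\wedge f_P$, for $f_i\in S_s$, is a linear form in the Pl\"ucker coordinates, which we denote by $[f_1,\ldots,f_P]$. The brackets of distinct monomials are the coordinates themselves; up to sign they are the maximal minors of a basis of $W$. Given $c_1,\ldots,c_P\in S_s$, set
\begin{equation}\label{eq:chart}
\Delta=[c_1,\ldots,c_P],\qquad \Delta_b(f)=[c_1,\ldots,c_{b-1},f,c_{b+1},\ldots,c_P],\qquad U=\{\Delta\neq0\}\subset\Gr_s .
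\end{equation}
The open set $U$ is affine. On it the $c_b$ are a basis of the universal quotient, and Cramer's rule gives
\begin{equation}\label{eq:Cramer}
f\equiv\sum_{b=1}^P\frac{\Delta_b(f)}{\Delta}\,c_b \pmod W\qquad\text{for all } f\in S_s .
\end{equation}

\section{An open covering of the Grassmannian}\label{sec:charts}

Until the end of Section \ref{sec:global} we take $s=r$ and $P=p(r)$. For $j\geq0$ put
\[
h_j=\sum_{k\,:\,d_k\geq j}\binom{r-k+1+d_k-j}{r-k+1}.
\]
Then
\begin{equation}\label{eq:count}
P=h_0\geq h_1\geq\cdots,\qquad h_j=0\ \text{ for } j>d,\qquad h_0+\cdots+h_d=p(r+1).
\end{equation}
The last equality follows by applying $\sum_{j=0}^{e}\binom{m+e-j}{m}=\binom{m+1+e}{e}$ with $m=r-k+1$ and $e=d_k$, and summing over $k$. Hence the set
\[
D=\{(j,a)\ \vert\ 0\leq j\leq d,\ 1\leq a\leq h_j\}
\]
has exactly $p(r+1)$ elements.

\begin{definition}
A \emph{frame} consists of a basis $\ell_0,\ldots,\ell_n$ of $S_1$ and of arbitrary forms $g_{i,a}\in S_{r-1}$, one for each $(i,a)\in D$. To a frame we attach the forms
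\[
c_a=\sum_{i\,:\,(i,a)\in D}\ell_i\,g_{i,a}\in S_r,\qquad a=1,\ldots,P,
\]
and we define $\Delta$, $\Delta_b(f)$ and $U$ by \eqref{eq:chart}. We call $U$ the \emph{chart} of the frame.
\end{definition}

\begin{example}
For $p(t)=3t+1$ we have $r=4$ and $(d_1,\ldots,d_4)=(1,1,1,0)$, so $h_0=13$ and $h_1=3$. A chart is given by three quartics $c_1,c_2,c_3\in(\ell_0,\ell_1)$ and ten quartics $c_4,\ldots,c_{13}\in(\ell_0)$.
\end{example}

\begin{proposition}\label{prop:cover}
Every finite set $\Sigma$ of closed points of $\Gr_r$ is contained in the chart of some frame.
\end{proposition}

\begin{proof}
For $j\leq d$, the sum defining $h_j$ has the shape required in Theorem \ref{th:Green}, and lowering its upper indices by one gives $h_{j+1}$. Apply that theorem $d+1$ times, to all $W\in\Sigma$ simultaneously. We obtain independent linear forms $\ell_0,\ldots,\ell_d$ such that
\begin{equation}\label{eq:sections}
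\dim\big(S/(W,\ell_0,\ldots,\ell_{j-1})\big)_r\leq h_j\qquad\text{for all } W\in\Sigma,\ 0\leq j\leq d+1 .
\end{equation}
Complete them to a basis of $S_1$.

We now choose $c_P,c_{P-1},\ldots,c_1$ in this order, keeping them linearly independent modulo each $W\in\Sigma$. Suppose that $c_{a+1},\ldots,c_P$ have been chosen, and let $j$ be the least index with $h_j<a$. Then $1\leq j\leq d+1$, and $(i,a)\in D$ if and only if $0\leq i<j$. So $c_a$ may be any element of $V=(\ell_0,\ldots,\ell_{j-1})_r$. By \eqref{eq:sections}, the image of $V$ in $S_r/W$ has dimension at least $P-h_j>P-a$. Therefore $V\cap\big(W+\langle c_{a+1},\ldots,c_P\rangle\big)$ is a proper subspace of $V$ for each $W\in\Sigma$. Since $\K$ is infinite, we can take $c_a\in V$ outside these finitely many subspaces.
\end{proof}

\section{Local equations}\label{sec:local}

Fix a frame. We consider column vectors of length $(n+1)P$, with standard basis $e_{j,a}$, where $0\leq j\leq n$ and $1\leq a\leq P$. For $f\in S_r$ we put
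\[
v_i(f)=\sum_{b=1}^P\Delta_b(f)\,e_{i,b}.
\]

\begin{definition}\label{def:matrices}
Let $R$ be the matrix whose columns are the vectors
\[
v_i(\ell_jg)-v_j(\ell_ig),\qquad 0\leq i<j\leq n,\quad g\text{ a monomial of } S_{r-1},
\]
and let $T$ be the square matrix given by
\[
Te_{j,a}=\begin{cases}
\Delta\, e_{j,a}&\text{if }(j,a)\in D,\\[2pt]
\displaystyle\sum_{i\,:\,(i,a)\in D}v_i(\ell_j\,g_{i,a})&\text{if }(j,a)\notin D.
\end{cases}
\]
The entries of $R$ and $T$ are linear forms in the Pl\"ucker coordinates. The entries of $T^{d+1}R$ are therefore forms of degree $d+2$, and we call them the \emph{equations of the frame}.
\end{definition}

\begin{proposition}\label{prop:local}
On the chart $U$ of a frame, the equations of the frame define the scheme $\Hilb\cap U$.
\end{proposition}

\begin{proof}
Write $U=\Spec A$, let $W\subset A\otimes S_r$ be the universal submodule, and put
\[
Q=(A\otimes S_r)/W,\qquad M=(A\otimes S_{r+1})/S_1W .
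\]

\noindent\textbf{Step 1.} \emph{A presentation of $M$.}
The $A$-module $E=S_1\otimes Q$ is free with basis $\ell_j\otimes c_a$, and we identify $\ell_j\otimes c_a$ with $e_{j,a}$. By \eqref{eq:Cramer}, $v_i(f)/\Delta=\ell_i\otimes f$ in $E$. The kernel of the multiplication map $S_1\otimes S_r\to S_{r+1}$ is spanned by the tensors
\begin{equation}\label{eq:Koszul}
\ell_i\otimes\ell_jg-\ell_j\otimes\ell_ig,\qquad g\in S_{r-1},
\end{equation}
as one sees in the basis of monomials in $\ell_0,\ldots,\ell_n$. Hence $M=E/N$, where $N$ is generated by the images of these tensors, that is, by the columns of $R/\Delta$.

\smallskip
\noindent\textbf{Step 2.} \emph{Elimination of the generators outside $D$.}
Let $F\subset E$ be the free submodule with basis $e_{j,a}$, $(j,a)\in D$. The endomorphism $\tau=T/\Delta$ of $E$ is the identity on $F$. It is also the identity modulo $N$, because for $(j,a)\notin D$
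\[
\tau(e_{j,a})-e_{j,a}=\sum_{i\,:\,(i,a)\in D}\big(\ell_i\otimes\ell_jg_{i,a}-\ell_j\otimes\ell_ig_{i,a}\big)
\]
is a sum of tensors \eqref{eq:Koszul}. Each index $i$ in this sum satisfies $i\leq d$, and also $i<j$, since $h_i\geq a>h_j$. So, setting $E_k=F+\sum_{i\leq k}\ell_i\otimes Q$, we have
\[
\tau(E)\subset E_d,\qquad \tau(E_k)\subset E_{k-1}\quad\text{for } 1\leq k\leq d .
\]
Moreover $E_0=F$, because $h_0=P$. Thus $\varphi=\tau^{d+1}$ is a projection of $E$ onto $F$, with $\varphi(y)-y\in N$ for all $y\in E$. It follows that $E=F+N$ and $F\cap N=\varphi(N)$, whence
\[
M\simeq F/\varphi(N).
\]
Here $\varphi(N)$ is generated by the columns of $T^{d+1}R/\Delta^{d+2}$.

\smallskip
\noindent\textbf{Step 3.} \emph{Conclusion.}
By Theorem \ref{th:Gotzmann}, a morphism $\Spec B\to U$ factors through $\Hilb$ if and only if $M\otimes_AB$ is locally free of rank $p(r+1)$. By \eqref{eq:count}, this is the rank of $F$. So the condition holds if and only if the surjection $F\otimes_AB\to M\otimes_AB$ is an isomorphism, that is, if and only if all the entries of $T^{d+1}R/\Delta^{d+2}$ vanish in $B$.
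\end{proof}

\section{Global equations}\label{sec:global}

The passage to global equations rests on a standard property of associated points. We say that a form vanishes on a subscheme if it restricts to the zero section there.

\begin{lemma}\label{lem:associated}
Every closed subscheme $H$ of a projective space over $\K$ has a finite set $\Sigma_H$ of closed points with the following property: if $H'\subset H$ is an open subscheme containing $\Sigma_H$, then every form vanishing on $H'$ vanishes on $H$.
\end{lemma}

\begin{proof}
Choose a closed point in the closure of each of the finitely many associated points of $H$, embedded ones included. An open set containing these closed points contains all the associated points. A section of $\mathcal{O}_H(m)$ whose germ is zero at every associated point is zero.
\end{proof}

\begin{theorem}\label{th:main}
Let $p(t)$ have degree $d$ and Gotzmann number $r$. Then $\Hilb$ is defined, as a closed subscheme of $\Gr_r$, by forms of degree $d+2$ in the Pl\"ucker coordinates. One can take the entries of the matrices $T^{d+1}R$ attached to all frames.
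\end{theorem}

\begin{proof}
Put $H=\Hilb$. If the chart of a frame contains $\Sigma_H$, the equations of the frame vanish on $H$, by Proposition \ref{prop:local} and Lemma \ref{lem:associated}. Such frames form an open subset of the irreducible variety $\mathrm{GL}(n+1)\times (S_{r-1})^{D}$ of all frames, and this subset is non-empty by Proposition \ref{prop:cover}. The equations depend polynomially on the frame, and the forms of degree $d+2$ vanishing on $H$ are a linear subspace. Hence the equations of every frame vanish on $H$.

Therefore the subscheme $Z\subset\Gr_r$ defined by all these equations contains $H$. By Proposition \ref{prop:local}, $Z\cap U\subset H\cap U$ as schemes for every chart $U$. The charts cover $\Gr_r$ by Proposition \ref{prop:cover}, so $Z=H$.
\end{proof}

\begin{example}
Let $p(t)=r$ be constant. Then $d=0$ and $c_a=\ell_0g_a$ for $a=1,\ldots,r$, where $g_a=g_{0,a}$. Let $\delta(f)$ be the column with entries $\Delta_1(f),\ldots,\Delta_r(f)$, and let $M_j$ be the $r\times r$ matrix with columns $\delta(\ell_jg_a)$, so that $M_0=\Delta\cdot\mathrm{Id}$. The equations $TR=0$ read
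\[
M_i\,\delta(\ell_jg)=M_j\,\delta(\ell_ig),\qquad g\in S_{r-1}.
\]
Taking $g=g_1,\ldots,g_r$ gives $M_iM_j=M_jM_i$. Thus for $d=0$ we find quadrics of the kind used in \cite{ABM}.
\end{example}

\section{Embeddings in higher degree}\label{sec:higher}

\begin{proposition}[Evain--Roggero {\cite{ER}}]
For $s>r$, the subscheme $\Hilb\subset\Gr_s$ is defined by quadrics in the Pl\"ucker coordinates.
\end{proposition}

\begin{proof}
Put $H=\Hilb$, $P=p(s)$ and $P'=p(s-1)$. Let $\Sigma$ consist of $\Sigma_H$ and one arbitrary closed point of $\Gr_s$. Apply Theorem \ref{th:Green} to $P=\sum_k\binom{s-k+1+d_k}{s-k+1}$. By Pascal's rule, there is $\ell\in S_1$ with $\dim\big(S/(W,\ell)\big)_s\leq P-P'$ for all $W\in\Sigma$. Choosing forms one at a time, as in Proposition \ref{prop:cover}, we find $c_1,\ldots,c_P\in S_s$ such that $c_a=\ell g_a$ for $a\leq P'$ and the open set $U$ of \eqref{eq:chart} contains $\Sigma$. By Lemma \ref{lem:associated}, it is enough to show that $H\cap U$ is defined in $U$ by the quadrics
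\begin{equation}\label{eq:quadrics}
\Delta\,\Delta_b(x_jf)-\sum_{a=1}^{P'}\Delta_a(\ell f)\,\Delta_b(x_jg_a),\qquad f\in S_{s-1},\ 0\leq j\leq n,\ 1\leq b\leq P .
\end{equation}

Let $W\in U(B)$. The map $B\otimes S_{s-1}\to B^{P'}$ given by $f\mapsto(\Delta_a(\ell f)/\Delta)_{a\leq P'}$ sends the $g_a$ to the standard basis. Its kernel $W'$ is thus a point of $\Gr_{s-1}(B)$, generated by the elements $f-\sum_{a\leq P'}(\Delta_a(\ell f)/\Delta)\,g_a$. By \eqref{eq:Cramer}, the quadrics \eqref{eq:quadrics} vanish at $W$ if and only if $S_1W'\subset W$. This inclusion implies $W\in H(B)$, by Theorem \ref{th:Gotzmann} in degree $s-1$. Conversely, let $W=I(X)_s$ with $X\in H(B)$. Then $I(X)_{s-1}\subset W'$, and equality holds because both quotients are locally free of rank $P'$. Hence $S_1W'\subset W$.
\end{proof}

\end{document}
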